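\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\,\mathrm d}

\title[Hardy--Szeg\H{o} Window Counts]
{Hardy--Szeg\H{o} Window Counts:
Large Deviations and Strong Szeg\H{o} Asymptotics by Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let \(N_a(L)\) count the Hardy--Szeg\H{o} zeros in the rectangle
\([0,L]\times[1,a]\) of the upper half-plane. Ai, Fang and Hou found the
linear growth rate of \(\log\mathbb E e^{\theta N_a(L)}\), deduced a large
deviations principle, and proved that the order-one term converges locally
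uniformly in the strip \(|\operatorname{Im}\theta|<\pi\). We give a short proof
of all three results. Taylor's formula, applied to the spectral measures of the
correlation operator, shows that the order-one term is bounded. A Schur
complement shows that for real \(\theta\) it is monotone in \(L\). Vitali's
theorem then gives convergence in the strip. The argument needs no trace-moment
asymptotics, no comparison operator and no Szeg\H{o}-type limit theorem. It also
yields bounds valid for every \(L\) and a Fredholm determinant formula for the
limiting constant.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:introduction}

\noindent\textbf{The Hardy--Szeg\H{o} zeros in the half-plane.}
Peres and Vir\'ag~\cite{PeresVirag} proved that the zeros of a power series with
independent standard complex Gaussian coefficients form a determinantal process
in the unit disk, governed by the Bergman kernel. A Cayley map carries these
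zeros to the determinantal process \(\mathcal Z\) on
\(\mathbb H=\{\operatorname{Im}z>0\}\) whose kernel, relative to area measure,
is
\[
        K_{\mathbb H}(z,w)=-\frac{1}{\pi(z-\overline w)^2}.
\]
This is the Hardy--Szeg\H{o} zero process. We use nothing about it beyond this
kernel.

\medskip

\noindent\textbf{Counts in long windows.}
For \(I=[\alpha,\beta]\) with \(0<\alpha<\beta<\infty\), let \(N_I(L)\) be the
number of points of \(\mathcal Z\) in \([0,L]\times I\). A dilation reduces
every such interval to one of the form \([1,a]\) with \(a>1\), and we abbreviate
\(N_{[1,a]}(L)\) to \(N_a(L)\). The behavior of \(N_a(L)\) as \(L\to\infty\) is
described by
\[
        r_a(\xi):=e^{-2\xi}-e^{-2a\xi}\quad(\xi>0),
        \qquad
        v_a:=\frac1{\pi^2}\log\frac{(a+1)^2}{4a},
\]
and by the function
\begin{equation}
\label{eq:Lambda}
        \Lambda_a(\theta)
        :=\frac1{2\pi}\int_0^\infty
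        \log\bigl(1+(e^\theta-1)r_a(\xi)\bigr)\dd\xi .
\end{equation}
Here \(\theta\) ranges over
\(S_\pi:=\{\theta\in\mathbb C:|\operatorname{Im}\theta|<\pi\}\). The logarithm
in \eqref{eq:Lambda} is the principal one, which is also the branch continued
from \(\theta=0\). We shall see that \(\mathbb E e^{\theta N_a(L)}\) has no zeros
in \(S_\pi\). Its logarithm always means the holomorphic branch that vanishes at
\(\theta=0\).

\medskip

\noindent\textbf{From operator comparison to monotonicity.}
Ai, Fang and Hou~\cite{AFH} proved that
\[
        R_L(\theta):=\log\mathbb E e^{\theta N_a(L)}-L\Lambda_a(\theta)
\]
converges as \(L\to\infty\), by comparing the problem with a scalar Wiener--Hopf
determinant. The purpose of this paper is to show that the convergence has an
elementary reason: \(R_L\) is bounded, and on the real axis it is nondecreasing
in \(L\).

\subsection{Main results}

The following statements are Theorems~1.1, 1.2 and~1.4 and Corollary~1.5
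of~\cite{AFH}, with the last sentence of Theorem~\ref{thm:strong} added.
Throughout, \(a>1\) is arbitrary.

\begin{theorem}[Szeg\H{o} limit]
\label{thm:limit}
The function \(\Lambda_a\) is holomorphic on \(S_\pi\), hence real analytic on
\(\mathbb R\), and
\[
        \lim_{L\to\infty}\frac1L\log\mathbb E e^{\theta N_a(L)}
        =\Lambda_a(\theta)
\]
locally uniformly for \(\theta\in\mathbb R\). At the origin,
\[
        \Lambda_a'(0)=\lambda_a:=\frac1{4\pi}\Bigl(1-\frac1a\Bigr),
        \qquad
        \Lambda_a''(0)=\frac{(a-1)(a+3)}{8\pi a(a+1)} .
\]
\end{theorem}

\begin{theorem}[Large deviations principle]
\label{thm:ldp}
The function
\[
        J_a(x):=\sup_{\theta\in\mathbb R}\{\theta x-\Lambda_a(\theta)\},
        \qquad x\ge0,
\]
is a good rate function on \([0,\infty)\). It is strictly convex on
\((0,\infty)\), and \(\lambda_a\) is its only zero. For each Borel set
\(B\subset[0,\infty)\),
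\[
\begin{aligned}
        -\inf_{B^\circ}J_a
        &\le\liminf_{L\to\infty}\frac1L\log\mathbb P\bigl(N_a(L)/L\in B\bigr)\\
        &\le\limsup_{L\to\infty}\frac1L\log\mathbb P\bigl(N_a(L)/L\in B\bigr)
        \le-\inf_{\overline B}J_a ,
\end{aligned}
\]
with interior and closure taken relative to \([0,\infty)\).
\end{theorem}

\begin{theorem}[Strong Szeg\H{o} expansion]
\label{thm:strong}
There is a holomorphic function \(\mathcal C_a\) on \(S_\pi\) for which
\[
        \log\mathbb E e^{\theta N_a(L)}
        =L\Lambda_a(\theta)+\mathcal C_a(\theta)+o(1),
        \qquad L\to\infty,
\]
uniformly on compact subsets of \(S_\pi\). For real \(\theta\), the function
\(L\mapsto R_L(\theta)\) is nondecreasing, and for all \(L>0\),
\begin{equation}
\label{eq:two-sided}
        0\le R_L(\theta)\le\mathcal C_a(\theta)
        \le\frac{v_a}2\bigl(e^{|\theta|}-1\bigr)^2 .
\end{equation}
\end{theorem}

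Proposition~\ref{prop:constant} expresses \(e^{-\mathcal C_a}\) as a Fredholm
determinant. It also shows that the last inequality in \eqref{eq:two-sided} is
sharp to second order at \(\theta=0\).

\begin{corollary}
\label{cor:scaling}
Let \(I=[\alpha,\beta]\) and \(a=\beta/\alpha\). Then \(N_I(L)/L\) obeys the
large deviations principle on \([0,\infty)\) with speed \(L\) and good rate
function \(x\mapsto\alpha^{-1}J_a(\alpha x)\), and, locally uniformly on
\(S_\pi\),
\[
        \log\mathbb E e^{\theta N_I(L)}
        =L\alpha^{-1}\Lambda_a(\theta)+\mathcal C_a(\theta)+o(1).
\]
\end{corollary}

\subsection{Background, related work, and proof strategy}

Gaussian fluctuations of these counts are treated by Ai, Guo and
Zhou~\cite{AGZ}. On the exponential scale the closest work is~\cite{AFH}. There
the determinant is first moved to frequency space, and the leading term is
obtained from the traces of all powers of the resulting operator. The constant
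term is obtained from Widom's theorem~\cite{Widom1982} for a scalar comparison
operator. This requires Sobolev and product-defect estimates, a trace-norm bound
for the difference of the two operators, and the limit of the difference of each
pair of trace moments. Chen~\cite{Chen} builds on that comparison to extend the
expansion to a domain that includes the hole probability. The
sequel~\cite{AFH2} treats unbounded and moving height ranges, and also gives a
rate of convergence for bounded ones. We do not consider rates here, nor the
further study of the dependence on \(a\) in \cite[Section~6]{AFH}.

We keep the correlation operator on the strip \(\mathbb R\times[1,a]\), where it
commutes with horizontal translations. The Fourier--Laplace formula for the
kernel, which is also the starting point of~\cite{AFH}, then diagonalizes it.
Two classical ideas finish the proof. The first is the inequality of Laptev and
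Safarov~\cite{LaptevSafarov}, a second-order form of Berezin's
inequality~\cite{Berezin}, which compares a function of a compressed operator
with the compression of the function. It identifies \(\Lambda_a\) and bounds
\(R_L\) in one step. The second is Szeg\H{o}'s observation~\cite{Szego} that
ratios of consecutive positive Toeplitz determinants decrease, because they
solve a minimum problem over growing spaces. See
\cite[Theorems~2.2 and~2.4]{SimonSharp} for this and for the resulting
monotonicity of the normalized determinants. Both ideas are proved below in the
form we need. Our contribution is to notice that together they suffice for this
problem. Extension from real to complex \(\theta\) by Vitali's theorem is
standard, and is used in~\cite{AFH} as well.

General limit theorems for Toeplitz determinants with matrix-valued or
operator-valued symbols are due to Widom~\cite{Widom1976} and to B\"ottcher and
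Silbermann~\cite{BS}. We do not use them. Apart from textbook analysis,
including the basic properties of Fredholm determinants
\cite[Chapter~3]{SimonTrace}, we quote two results: the Bernoulli representation
of determinantal counts and the G\"artner--Ellis theorem. Each is stated where
it is applied.

\medskip

\noindent\textbf{Organization.}
Section~\ref{sec:model} diagonalizes the correlation operator.
Section~\ref{sec:limit} bounds \(R_L\) and proves Theorem~\ref{thm:limit}, from
which Section~\ref{sec:ldp} derives Theorem~\ref{thm:ldp}.
Section~\ref{sec:strong} establishes monotonicity, proves
Theorem~\ref{thm:strong} and Corollary~\ref{cor:scaling}, and identifies the
constant.

\section{Model and Fourier--Laplace diagonalization}
\label{sec:model}

This section computes one trace and one Hilbert--Schmidt norm. We fix \(a>1\)
and write \(r=r_a\) and \(\rho=\max r\). Note that \(0<r\le\rho<1\) and that
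\(r\) is integrable.

\subsection{The correlation operator on the strip}

Let \(\mathcal H=L^2(\mathbb R\times[1,a])\), with inner product linear in the
second variable, and let \(K\) be the operator on \(\mathcal H\) with kernel
\(K_{\mathbb H}\). For \(z=x+iy\) and \(w=x'+iy'\),
\begin{equation}
\label{eq:modulus}
        |K_{\mathbb H}(z,w)|=\frac{1}{\pi\bigl((x-x')^2+(y+y')^2\bigr)},
\end{equation}
so \(K\) is bounded by Young's inequality. For an interval
\(E\subset\mathbb R\), put \(\mathcal H_E=L^2(E\times[1,a])\). Let \(P_E\) be the
orthogonal projection onto \(\mathcal H_E\), and let \(K_E\) be the restriction
of \(P_EK\) to \(\mathcal H_E\). When \(E=[0,L]\) we write \(\mathcal H_L\),
\(P_L\) and \(K_L\).

\begin{lemma}
\label{lem:trace}
We have \(0\le K\le\rho\Id\). If \((e_j)\) is an orthonormal basis of
\(\mathcal H_L\), and \(f\in C^1([0,\rho];\mathbb C)\) satisfies \(f(0)=0\), then
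\begin{equation}
\label{eq:trace}
        \sum_j\langle e_j,f(K)e_j\rangle
        =\frac L{2\pi}\int_0^\infty f(r(\xi))\dd\xi ,
\end{equation}
and both sides converge absolutely.
\end{lemma}

\begin{proof}
For \(\xi>0\), the function \(h_\xi(y)=\sqrt{2\xi}\,e^{-\xi y}\) has squared norm
\(r(\xi)\) in \(L^2(1,a)\). Put \(\phi_\xi=h_\xi/\|h_\xi\|\). For
\(g\in\mathcal H\), let \(\widehat g(\xi)\in L^2(1,a)\) be its unitary Fourier
transform in the variable \(x\). Since
\[
        K_{\mathbb H}(x+iy,x'+iy')
        =\frac1{2\pi}\int_0^\infty e^{i\xi(x-x')}h_\xi(y)h_\xi(y')\dd\xi ,
\]
the operator \(K\) acts on \(\widehat g(\xi)\) as zero when \(\xi<0\), and as
\(r(\xi)\) times the orthogonal projection onto \(\phi_\xi\) when \(\xi>0\).
Therefore \(0\le K\le\rho\Id\) and, because \(f(0)=0\),
\[
        \langle g,f(K)g\rangle
        =\int_0^\infty f(r(\xi))\,
        |\langle\phi_\xi,\widehat g(\xi)\rangle|^2\dd\xi .
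\]
For \(g\in\mathcal H_L\), the number \(\langle\phi_\xi,\widehat g(\xi)\rangle\) is
the inner product in \(\mathcal H_L\) of \((2\pi)^{-1/2}e^{i\xi x}\phi_\xi(y)\)
with \(g\). Parseval's identity thus gives
\(\sum_j|\langle\phi_\xi,\widehat e_j(\xi)\rangle|^2=L/(2\pi)\). Now sum over
\(j\); Fubini's theorem applies since \(|f(r)|\le\|f'\|_\infty r\).
\end{proof}

\begin{lemma}
\label{lem:boundary}
As \(L\uparrow\infty\), the quantity \(\|(\Id-P_L)KP_L\|_{\HS}^2\) increases to
\(v_a\).
\end{lemma}

\begin{proof}
The set of \(x'\in[0,L]\) with \(x'+u\notin[0,L]\) has length \(\min(|u|,L)\).
By \eqref{eq:modulus}, the quantity in question equals
\[
        \frac1{\pi^2}\int_1^a\!\!\int_1^a\!\!\int_{\mathbb R}
        \frac{\min(|u|,L)}{(u^2+(y+y')^2)^2}\dd u\dd y\dd y' .
\]
This increases to \(\pi^{-2}\int_1^a\!\int_1^a(y+y')^{-2}\dd y\dd y'=v_a\).
\end{proof}

\subsection{The moment generating function}

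By \eqref{eq:trace} with \(f(s)=s\), the positive operator \(K_L\) has finite
trace \((L/2\pi)\int_0^\infty r=L\lambda_a\). From now on \((e_j)\) is an
orthonormal basis of \(\mathcal H_L\) consisting of eigenvectors of \(K_L\), with
eigenvalues \(s_j=s_j(L)\in[0,\rho]\).

If a determinantal process has a Hermitian, nonnegative, trace-class kernel,
then its number of points is distributed as a sum of independent Bernoulli
variables whose means are the eigenvalues \cite[Theorem~7]{HKPV}. Applied to the
points of \(\mathcal Z\) in \([0,L]\times[1,a]\), this gives, for all
\(\theta\in\mathbb C\),
\begin{equation}
\label{eq:mgf}
        \mathbb E e^{\theta N_a(L)}
        =\prod_j\bigl(1+(e^\theta-1)s_j\bigr)
        =\det\bigl(\Id+(e^\theta-1)K_L\bigr).
\end{equation}

\section{A bounded remainder and the leading Szeg\H{o} limit}
\label{sec:limit}

\subsection{A trace inequality}

The next statement is the Laptev--Safarov inequality~\cite{LaptevSafarov} in our
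setting.

\begin{proposition}
\label{prop:taylor}
If \(f\in C^2([0,\rho];\mathbb C)\) and \(f(0)=0\), then for every \(L>0\),
\[
        \Bigl|\sum_jf(s_j)-\frac L{2\pi}\int_0^\infty f(r(\xi))\dd\xi\Bigr|
        \le\frac{v_a}2\,\|f''\|_\infty .
\]
\end{proposition}

\begin{proof}
Let \(\mu_j\) be the spectral measure of \(K\) at the unit vector \(e_j\). It is
a probability measure on \([0,\rho]\) with mean
\(\langle e_j,Ke_j\rangle=s_j\). Since \(P_LKe_j=s_je_j\), its variance is
\[
        \|(K-s_j)e_j\|^2=\|(\Id-P_L)Ke_j\|^2 .
\]
Integrating Taylor's inequality
\[
        |f(s)-f(s_j)-f'(s_j)(s-s_j)|\le\tfrac12\|f''\|_\infty(s-s_j)^2
\]
against \(\mu_j\) removes the linear term and leaves
\[
        |\langle e_j,f(K)e_j\rangle-f(s_j)|
        \le\tfrac12\|f''\|_\infty\|(\Id-P_L)Ke_j\|^2 .
\]
Sum over \(j\) and apply Lemmas~\ref{lem:trace} and~\ref{lem:boundary}.
\end{proof}

\subsection{The leading limit}

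For \(\theta\in S_\pi\), the segment from \(1\) to \(e^\theta\) avoids
\((-\infty,0]\). Hence the principal logarithm
\[
        f_\theta(s):=\log\bigl(1+(e^\theta-1)s\bigr),
        \qquad 0\le s\le\rho,
\]
is smooth in \((\theta,s)\) and holomorphic in \(\theta\). As \(f_\theta(0)=0\),
we have \(|f_\theta(s)|\le Cs\), with \(C\) uniform on compact subsets of
\(S_\pi\). It follows that \(\Lambda_a\) and
\[
        F_L(\theta):=\sum_jf_\theta(s_j)
\]
are holomorphic on \(S_\pi\). By \eqref{eq:mgf} and \(F_L(0)=0\), we have
\(F_L(\theta)=\log\mathbb E e^{\theta N_a(L)}\), so that \(R_L=F_L-L\Lambda_a\).
Proposition~\ref{prop:taylor} now reads
\begin{equation}
\label{eq:bounded}
        |R_L(\theta)|
        \le\frac{v_a}2\max_{0\le s\le\rho}
        \Bigl|\frac{e^\theta-1}{1+(e^\theta-1)s}\Bigr|^2,
        \qquad\theta\in S_\pi,\quad L>0 .
\end{equation}
The right side does not depend on \(L\) and is continuous on \(S_\pi\).

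\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Dividing \eqref{eq:bounded} by \(L\) proves the convergence. The locally uniform
bound \(|f_\theta(r)|\le Cr\) and Cauchy's estimates permit differentiation of
\eqref{eq:Lambda} under the integral sign. With
\(p_\theta:=e^\theta r/(1-r+e^\theta r)\), we get
\begin{equation}
\label{eq:derivatives}
        \Lambda_a'(\theta)=\frac1{2\pi}\int_0^\infty p_\theta\dd\xi,
        \qquad
        \Lambda_a''(\theta)=\frac1{2\pi}\int_0^\infty p_\theta(1-p_\theta)\dd\xi .
\end{equation}
The values at the origin follow from \(p_0=r\) and
\[
        \int_0^\infty r\dd\xi=\frac{a-1}{2a},
        \qquad
        \int_0^\infty r^2\dd\xi=\frac{(a-1)^2}{4a(a+1)} .
        \qedhere
\]
\end{proof}

\section{Convexity and large deviations}
\label{sec:ldp}

As in~\cite{AFH}, we apply the G\"artner--Ellis theorem
\cite[Theorem~2.3.6]{DZ} in the following form. Suppose that \(Y_L\) are real
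random variables and that \(L^{-1}\log\mathbb E e^{\theta LY_L}\) converges, for
every real \(\theta\), to a finite differentiable function \(\Lambda(\theta)\).
Then \(Y_L\) satisfies the large deviations principle on \(\mathbb R\) with speed
\(L\) and good rate function \(\sup_\theta\{\theta x-\Lambda(\theta)\}\).

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
By Theorem~\ref{thm:limit}, this applies to \(Y_L=N_a(L)/L\). Since
\(\Lambda_a(\theta)<0\) for \(\theta<0\), the rate function is infinite for
\(x<0\) and positive at \(x=0\). As also \(Y_L\ge0\), intersecting a set with
\([0,\infty)\) changes neither its probability nor the infimum of the rate
function over it. The principle therefore holds on \([0,\infty)\) in the
relative topology, with good rate function \(J_a\).

For each \(\xi\), the number \(p_\theta(\xi)\) increases strictly from \(0\) to
\(1\) as \(\theta\) runs over \(\mathbb R\), and \(p_0=r\) is integrable. By
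\eqref{eq:derivatives} and dominated and monotone convergence, \(\Lambda_a''>0\)
and \(\Lambda_a'\) maps \(\mathbb R\) onto \((0,\infty)\). Let
\(x\mapsto\theta_x\) be the inverse map, which is smooth and strictly
increasing. For \(x>0\) we have \(J_a(x)=x\theta_x-\Lambda_a(\theta_x)\), whence
\(J_a'(x)=\theta_x\). Thus \(J_a\) is strictly convex on \((0,\infty)\). Its
unique minimum there is at \(x=\Lambda_a'(0)=\lambda_a\), where \(\theta_x=0\)
and \(J_a=0\).
\end{proof}

\section{Strong Szeg\H{o} asymptotics}
\label{sec:strong}

\subsection{Decreasing increments}

Lengthening the window by a fixed amount has less effect on \(F_L\) when the
window is already long. The proof is Szeg\H{o}'s minimum argument, with a Schur
complement in place of the norm of an orthogonal polynomial. For matrices, the
underlying determinant inequality is known as Koteljanskii's inequality.

\begin{lemma}
\label{lem:increments}
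For \(\theta\in\mathbb R\) and \(h>0\), the function
\(L\mapsto F_{L+h}(\theta)-F_L(\theta)\) is nonincreasing on \((0,\infty)\).
\end{lemma}

\begin{proof}
Put \(A=\Id+(e^\theta-1)K\) and \(c=\min(1,e^\theta)\), so that \(A\ge c\Id\).
Let \(A_E\) be the compression of \(A\) to \(\mathcal H_E\). Because \(K\)
commutes with horizontal translations, \eqref{eq:mgf} gives
\(\det A_E=e^{F_{|E|}(\theta)}\) for every bounded interval \(E\).

Relative to \(\mathcal H_{[-L,0]}\oplus\mathcal H_{[0,h]}\), write
\begin{equation}
\label{eq:schur}
        A_{[-L,h]}
        =\begin{pmatrix}X&Y\\Y^*&D\end{pmatrix}
        =U^*\begin{pmatrix}X&0\\0&\Sigma_L\end{pmatrix}U,
        \qquad
        U=\begin{pmatrix}\Id&X^{-1}Y\\0&\Id\end{pmatrix},
\end{equation}
where \(X=A_{[-L,0]}\), \(D=A_{[0,h]}\) and \(\Sigma_L=D-Y^*X^{-1}Y\). The
operators \(X-\Id\), \(Y\) and \(\Sigma_L-\Id\) are trace class. Also
\(\det U=\det U^*=1\), since \(U-\Id\) is nilpotent. Taking determinants in
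\eqref{eq:schur}, we find
\begin{equation}
\label{eq:ratio}
        \det\Sigma_L=\exp\bigl(F_{L+h}(\theta)-F_L(\theta)\bigr).
\end{equation}
Taking quadratic forms instead, and using \(X>0\), we find
\[
        \langle g,\Sigma_Lg\rangle
        =\min_{q\in\mathcal H_{[-L,0]}}\langle q+g,A(q+g)\rangle,
        \qquad g\in\mathcal H_{[0,h]} .
\]
The space over which we minimize grows with \(L\). Hence
\(c\Id\le\Sigma_{L'}\le\Sigma_L\) for \(L<L'\). The eigenvalues of
\(\Sigma_L^{-1/2}\Sigma_{L'}\Sigma_L^{-1/2}\) then lie in \((0,1]\), so its
determinant, which equals \(\det\Sigma_{L'}/\det\Sigma_L\), is at most \(1\). By
\eqref{eq:ratio}, this is the assertion.
\end{proof}

\subsection{Convergence of the remainder}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Fix a real \(\theta\) and \(h>0\). The increments \(R_{L+h}(\theta)-R_L(\theta)\)
differ from those in Lemma~\ref{lem:increments} by the constant
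\(h\Lambda_a(\theta)\), so they too are nonincreasing in \(L\). If one of them
were equal to \(-\delta<0\), we would have
\(R_{L+nh}(\theta)\le R_L(\theta)-n\delta\) for all \(n\ge1\), contrary to
\eqref{eq:bounded}. Thus \(R_L(\theta)\) is nondecreasing in \(L\). Being
bounded, it converges as \(L\to\infty\).

By \eqref{eq:bounded}, the holomorphic functions \(R_L\) are locally uniformly
bounded on \(S_\pi\), and we have just shown that they converge on
\(\mathbb R\). By Vitali's theorem they converge locally uniformly on \(S_\pi\)
along every sequence \(L_n\to\infty\). The limit \(\mathcal C_a\) is holomorphic.
It is determined by its values on \(\mathbb R\), so it does not depend on the
sequence. This proves the expansion.

It remains to check \eqref{eq:two-sided}. Since
\(|F_L(\theta)|\le C\sum_js_j=CL\lambda_a\), we have \(R_L(\theta)\to0\) as
\(L\downarrow0\), and monotonicity gives the first two inequalities. The third
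follows from \eqref{eq:bounded}, because \(1+(e^\theta-1)s\ge\min(1,e^\theta)\)
for real \(\theta\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scaling}]
We have \(\alpha^2K_{\mathbb H}(\alpha z,\alpha w)=K_{\mathbb H}(z,w)\). The
unitary map \(g\mapsto\alpha g(\alpha\,\cdot)\) therefore identifies the operator
with kernel \(K_{\mathbb H}\) on \(L^2([0,L]\times I)\) with \(K_{L/\alpha}\). By
the Bernoulli representation, \(N_I(L)\) has the law of \(N_a(L/\alpha)\). Apply
Theorems~\ref{thm:ldp} and~\ref{thm:strong} at length \(L/\alpha\), the former to
the set \(\alpha B\).
\end{proof}

\begin{remark}
The proof also covers the larger domain in \cite[Theorem~1.1]{Chen}. For
\(t\in\Omega:=\mathbb C\setminus(-\infty,-1/\rho]\), the function
\(\log(1+ts)\) is smooth on \(0\le s\le\rho\). By
Proposition~\ref{prop:taylor}, the holomorphic functions
\[
        \log\mathbb E(1+t)^{N_a(L)}
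        -\frac L{2\pi}\int_0^\infty\log(1+tr)\dd\xi
\]
are locally uniformly bounded on \(\Omega\). They converge for \(t>-1\), hence
locally uniformly on \(\Omega\). The point \(t=-1\) gives the asymptotics of
\(\mathbb P(N_a(L)=0)\).
\end{remark}

\subsection{The limiting constant}

The main results are now proved. We end with a description of
\(\mathcal C_a\), analogous to Widom's operator determinant for block Toeplitz
matrices~\cite{Widom1976}. Use the subscripts \(-\) and \(+\) for the half-lines
\((-\infty,0]\) and \([0,\infty)\), and let
\(H:\mathcal H_+\to\mathcal H_-\) be the restriction of \(P_-K\). The integral
in Lemma~\ref{lem:boundary}, taken over \(u>0\) and with \(L=\infty\), shows that
\(\|H\|_{\HS}^2=v_a/2\). The second assertion below was obtained in
\cite[Section~6]{AFH}.

\begin{proposition}
\label{prop:constant}
Let \(\theta\in S_\pi\) and \(t=e^\theta-1\). Then
\[
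        e^{-\mathcal C_a(\theta)}
        =\det\bigl(\Id-t^2(\Id+tK_+)^{-1}H^*(\Id+tK_-)^{-1}H\bigr).
\]
Moreover, \(\mathcal C_a(\theta)=\frac12v_a\theta^2+O(|\theta|^3)\) as
\(\theta\to0\), and
\(\operatorname{Var}N_a(L)=L\Lambda_a''(0)+v_a+o(1)\) as \(L\to\infty\).
\end{proposition}

\begin{proof}
The spectra of the self-adjoint operators \(K_\pm\) lie in \([0,\rho]\), so both
sides of the formula are holomorphic on \(S_\pi\). We may thus assume that
\(\theta\) is real. Take \(h=L\) in \eqref{eq:ratio} and divide by
\(\det D=e^{F_L(\theta)}\) to get
\[
        \exp\bigl(R_{2L}(\theta)-2R_L(\theta)\bigr)
        =\det\bigl(\Id-D^{-1}Y^*X^{-1}Y\bigr).
\]
The left side tends to \(e^{-\mathcal C_a(\theta)}\). On the right, extend \(X\)
and \(D\) by the identity, and \(Y\) by zero, to the half-strips. As
\(L\to\infty\), we have \(X\to\Id+tK_-\) and \(D\to\Id+tK_+\) strongly. The
inverses have norm at most \(1/c\), so they also converge strongly. Moreover,
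\(Y\to tH\) in Hilbert--Schmidt norm. Hence \(D^{-1}Y^*\) and \(X^{-1}Y\)
converge in Hilbert--Schmidt norm, their product converges in trace norm, and
the formula follows by continuity of the determinant.

Next, \(R_L(0)=R_L'(0)=0\). By Lemma~\ref{lem:trace} with \(f(s)=s(1-s)\),
\[
        \operatorname{Var}N_a(L)-L\Lambda_a''(0)=R_L''(0)
        =\sum_j\bigl(\|Ke_j\|^2-s_j^2\bigr)
        =\|(\Id-P_L)KP_L\|_{\HS}^2 .
\]
This tends to \(v_a\) by Lemma~\ref{lem:boundary}, and to \(\mathcal C_a''(0)\)
by Theorem~\ref{thm:strong}.
\end{proof}

\end{document}
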